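\documentclass{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{theorem}
\usepackage{hyperref}

\theoremstyle{change}
\newtheorem{defi}{Definition:}[section]
\newtheorem{theo}[defi]{Theorem:}
\newtheorem{cor}[defi]{Corollary:}
{\theorembodyfont{\rmfamily} \newtheorem{remark}[defi]{Remark:}}

\newenvironment{proof}
  {{\bf Proof:}}
  {\qquad \hspace*{\fill} $\Box$}

\newcommand{\id}{\operatorname{id}}
\newcommand{\DC}{\mathcal{D}}
\newcommand{\EC}{\mathcal{E}}
\newcommand{\PC}{\mathcal{P}}
\newcommand{\QC}{\mathcal{Q}}
\newcommand{\RC}{\mathcal{R}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Mis}{\operatorname{M}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A Short Proof of the Variational Inequality for Nonautonomous Dynamical Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
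We give a short proof of Kawan's theorem that the metric entropy of a nonautonomous dynamical system, taken over the Misiurewicz class, is at most its topological entropy. The proof consists in applying the subadditivity of Shannon entropy to a single refinement relation between partitions. It uses no conditional entropy, no power rules and no closure properties of the Misiurewicz class. Moreover, the hypothesis of equicontinuity in the original theorem is not needed.
\end{abstract}

\section{Introduction}

For a continuous map on a compact metric space, the entropy of every invariant measure is bounded by the topological entropy. This half of the variational principle is due to Goodwyn \cite{Gow}, and its standard proof to Misiurewicz \cite{Mis}. Both sides of the inequality have counterparts for systems whose law of motion changes in time. Topological entropy was defined for sequences of self-maps by Kolyada and Snoha \cite{KSn}, and for sequences $f_n:X_n\rightarrow X_{n+1}$ by Kolyada, Misiurewicz and Snoha \cite{KMS}. Metric entropy was studied for maps with a common invariant measure in Zhu et al.~\cite{ZLX} and C\'anovas \cite{Can}, and for measures which are transported by the dynamics in Kawan \cite{Ka1}. The main result of the last paper, \cite[Thm.~28]{Ka1}, extends Goodwyn's inequality to all equicontinuous nonautonomous systems. The later accounts \cite{KLa,Ka2} refer to \cite{Ka1} for the proof, and we know of no other proof in this generality.

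That proof has two stages. First, a Rokhlin-type inequality for conditional entropy and a counting argument yield the assertion up to the additive error $1+\log 2$. Then the error is removed by passing to powers of the system. The second stage requires a power rule for metric entropy, a power inequality for topological entropy, and the stability of the Misiurewicz class under coarsening and under dynamical refinement. The stability under refinement is where equicontinuity enters. The purpose of the present paper is to replace both stages by one estimate whose error is arbitrarily small from the outset. The members of a partition from the Misiurewicz class contain well-separated cores of almost full measure. Misiurewicz's auxiliary partition keeps these cores apart and merges the remainders into one set. We do the opposite: \emph{we merge the cores and keep the remainders apart}. The resulting partition has small entropy, and together with the approximate position of a point it determines the member of the original partition in which the point lies.

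The ingredients of this argument have predecessors. A partition with one large member, on which no error occurs, and several small members which record the error, appears in Walters \cite[Lem.~4.15]{Wal}; the same idea underlies Fano's inequality \cite[Sec.~2.10]{CTh}. The observation that a Bowen ball determines an itinerary except at rare times goes back at least to Katok \cite{Kat}. For a fixed invariant measure, it leads to Goodwyn-type inequalities which do not rely on powers, see Katok and Thouvenot \cite{KTh} and the recent paper of Carrasco-Vargas \cite[Sec.~5]{Car}. On that route one discards atypical orbits, counts the words in a Hamming ball, and converts covering numbers into Shannon entropy. None of these steps occurs below. Within the nonautonomous theory, the closest argument is the proof of Kawan and Latushkin \cite[Thm.~3.1]{KLa}, where separated cores are compared with partitions of small diameter, by means of conditional entropy, in order to compute the metric entropy.

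The paper is arranged as follows. Section \ref{sec_prelims} contains the definitions and the two textbook properties of Shannon entropy on which the proof rests. In Section \ref{sec_vi}, we recall the Misiurewicz class, prove the variational inequality (Theorem \ref{thm_vi}), and specialize it to maps with a common invariant measure. Section \ref{sec_concl} comments on the hypotheses.

\section{Preliminaries}\label{sec_prelims}

\subsection{Notation}

We adopt the notation of \cite{Ka1}. A \emph{topological nonautonomous dynamical system (NDS)} $(X_{1,\infty},f_{1,\infty})$ consists of compact metric spaces $(X_n,\varrho_n)$ and continuous maps $f_n:X_n\rightarrow X_{n+1}$, $n\geq1$. We put
\begin{equation*}
  f_n^0 := \id_{X_n},\qquad f_n^i := f_{n+i-1}\circ\cdots\circ f_n,
\end{equation*}
and $f_n^{-i}$ stands for taking preimages under $f_n^i$. An \emph{invariant sequence} $\mu_{1,\infty}$ consists of Borel probability measures $\mu_n$ on $X_n$ such that $\mu_{n+1} = \mu_n\circ f_n^{-1}$ for all $n$.

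All partitions are finite and consist of pairwise disjoint Borel sets, some of which may be empty. We write $\PC\vee\QC$ for the common refinement of $\PC$ and $\QC$, and $\PC\preceq\QC$ if any two points in the same member of $\QC$ lie in the same member of $\PC$. Logarithms are natural, and $0\log0:=0$.

\subsection{Topological Entropy}

For $m\geq1$, the $m$-th Bowen metric on $X_1$ is
\begin{equation*}
  \varrho_{1,m}(x,y) := \max_{0\leq i<m}\varrho_{i+1}\left(f_1^i(x),f_1^i(y)\right).
\end{equation*}
It induces the same topology as $\varrho_1$. Let $r_{\spn}(m,\delta)$ be the least number of closed $\varrho_{1,m}$-balls of radius $\delta$ needed to cover $X_1$, which is finite by compactness. The \emph{topological entropy} of the system is
\begin{equation}\label{eq_htop}
  h_{\tp}(f_{1,\infty}) := \sup_{\delta>0}\,\limsup_{m\rightarrow\infty}\frac{1}{m}\log r_{\spn}(m,\delta).
\end{equation}

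\subsection{Metric Entropy}

The Shannon entropy of a partition $\PC$ with respect to a probability measure $\mu$ is $H_{\mu}(\PC) := -\sum_{P\in\PC}\mu(P)\log\mu(P)$. We use the following two properties, the second of which combines monotonicity and subadditivity (see, e.g., \cite[Ch.~4]{Wal}):
\begin{enumerate}
\item[(H1)] $H_{\mu}(\PC)\leq\log\#\PC$.
\item[(H2)] If $\PC\preceq\QC_1\vee\ldots\vee\QC_l$, then $H_{\mu}(\PC)\leq H_{\mu}(\QC_1)+\cdots+H_{\mu}(\QC_l)$.
\end{enumerate}
Given an invariant sequence $\mu_{1,\infty}$ and a sequence $\PC_{1,\infty}=\{\PC_n\}$, where $\PC_n$ is a partition of $X_n$, one sets
\begin{equation*}
  h(f_{1,\infty};\PC_{1,\infty}) := \limsup_{m\rightarrow\infty}\frac{1}{m}H_{\mu_1}\left(\bigvee_{i=0}^{m-1}f_1^{-i}\PC_{i+1}\right).
\end{equation*}

\section{Relation between Metric and Topological Entropy}\label{sec_vi}

\subsection{The Misiurewicz Class}

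Fix a topological NDS and an invariant sequence $\mu_{1,\infty}$. The following definition is from \cite[Sec.~4.1]{Ka1}.

\begin{defi}\label{def_mis}
A sequence of partitions $\PC_n=\{P_{n,1},\ldots,P_{n,k_n}\}$ of the spaces $X_n$ belongs to the \emph{Misiurewicz class} $\EC_{\Mis}$ if $\sup_n k_n<\infty$ and if each $\eps>0$ admits a number $\delta>0$ and compact sets $C_{n,j}\subset P_{n,j}$ with the following properties for all $n\geq1$:
\begin{enumerate}
\item[(a)] $\mu_n(P_{n,j}\setminus C_{n,j})\leq\eps$ for $j=1,\ldots,k_n$.
\item[(b)] $\varrho_n(x,y)\geq\delta$ whenever $x\in C_{n,j}$, $y\in C_{n,j'}$ and $j\neq j'$.
\end{enumerate}
The associated \emph{metric entropy} is
\begin{equation*}
  h_{\EC_{\Mis}}(f_{1,\infty}) := \sup_{\PC_{1,\infty}\in\EC_{\Mis}}h(f_{1,\infty};\PC_{1,\infty}).
\end{equation*}
\end{defi}

The class contains the sequence $\PC_n=\{X_n\}$, so the supremum is defined whether or not the maps $f_n$ are equicontinuous.

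\subsection{The Variational Inequality}

For equicontinuous systems, the following statement is \cite[Thm.~28]{Ka1}.

\begin{theo}\label{thm_vi}
Every topological NDS $(X_{1,\infty},f_{1,\infty})$, equipped with any invariant sequence $\mu_{1,\infty}$, satisfies
\begin{equation*}
  h_{\EC_{\Mis}}(f_{1,\infty}) \leq h_{\tp}(f_{1,\infty}).
\end{equation*}
\end{theo}

\begin{proof}
Take $\PC_{1,\infty}\in\EC_{\Mis}$ and put $k:=\sup_n k_n$. Given $0<\eps\leq1/e$, choose $\delta$ and $C_{n,j}$ as in Definition \ref{def_mis}, and consider the partition of $X_n$ given by
\begin{equation*}
  \RC_n := \left\{C_n,\ P_{n,1}\setminus C_{n,1},\ \ldots,\ P_{n,k_n}\setminus C_{n,k_n}\right\},\qquad C_n := \bigcup_{j=1}^{k_n}C_{n,j}.
\end{equation*}
By (a), the set $C_n$ has measure at least $1-k\eps$, and each of the other members has measure at most $\eps$. The function $-t\log t$ is bounded by $1-t$ and increases on $[0,1/e]$. Hence,
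\begin{equation}\label{eq_small}
  H_{\mu_n}(\RC_n) \leq k\eps + k\eps\log\frac{1}{\eps} = k\eps\log\frac{e}{\eps}\qquad\mbox{for all } n\geq1.
\end{equation}
Furthermore:
\begin{enumerate}
\item[$(\ast)$] \emph{Two points at distance less than $\delta$ which lie in the same member of $\RC_n$ also lie in the same member of $\PC_n$.}
\end{enumerate}
For the member $C_n$ this follows from (b), and every other member is a subset of some $P_{n,j}$.

Now fix $m\geq1$ and cover $X_1$ by closed $\varrho_{1,m}$-balls $B_1,\ldots,B_r$ of radius $\delta/3$, where $r=r_{\spn}(m,\delta/3)$. The sets $B_l\setminus(B_1\cup\ldots\cup B_{l-1})$, $1\leq l\leq r$, form a partition $\DC$ of $X_1$. If $x$ and $y$ lie in the same member of $\DC$, then $f_1^i(x)$ and $f_1^i(y)$ are at distance less than $\delta$ for $0\leq i<m$. Applying $(\ast)$ to these pairs of points gives
\begin{equation}\label{eq_refine}
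  \bigvee_{i=0}^{m-1}f_1^{-i}\PC_{i+1}\ \preceq\ \DC\vee\bigvee_{i=0}^{m-1}f_1^{-i}\RC_{i+1}.
\end{equation}
By invariance, $H_{\mu_1}(f_1^{-i}\RC_{i+1})=H_{\mu_{i+1}}(\RC_{i+1})$. Therefore (H2), followed by (H1) and \eqref{eq_small}, yields
\begin{align}
  H_{\mu_1}\left(\bigvee_{i=0}^{m-1}f_1^{-i}\PC_{i+1}\right)
  &\leq H_{\mu_1}(\DC) + \sum_{n=1}^{m}H_{\mu_n}(\RC_n)\label{eq_main}\\
  &\leq \log r_{\spn}(m,\delta/3) + mk\eps\log\frac{e}{\eps}.\nonumber
\end{align}
Dividing by $m$ and taking the upper limit, we obtain from \eqref{eq_htop} that
\begin{equation*}
  h(f_{1,\infty};\PC_{1,\infty}) \leq h_{\tp}(f_{1,\infty}) + k\eps\log\frac{e}{\eps}.
\end{equation*}
Since $k$ does not depend on $\eps$, the last term tends to zero as $\eps\searrow0$. As $\PC_{1,\infty}\in\EC_{\Mis}$ was arbitrary, the theorem follows.
\end{proof}

\begin{remark}
Relation \eqref{eq_refine}, and hence \eqref{eq_main}, holds for every partition $\DC$ into sets of $\varrho_{1,m}$-diameter less than $\delta$. In particular, if $\QC_n$ are partitions of the spaces $X_n$ into sets of diameter less than $\delta$, we may take $\DC=\bigvee_{i=0}^{m-1}f_1^{-i}\QC_{i+1}$ and find
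\begin{equation*}
  h(f_{1,\infty};\PC_{1,\infty}) \leq h(f_{1,\infty};\QC_{1,\infty}) + k\eps\log\frac{e}{\eps}.
\end{equation*}
Consequently, if $\QC^{(l)}_{1,\infty}\in\EC_{\Mis}$ and the diameters of the members of $\QC^{(l)}_n$ tend to zero as $l\rightarrow\infty$, uniformly in $n$, then $h(f_{1,\infty};\QC^{(l)}_{1,\infty})\rightarrow h_{\EC_{\Mis}}(f_{1,\infty})$. So the same estimate also proves \cite[Thm.~3.1]{KLa}.
\end{remark}

\subsection{Systems with a Common Invariant Measure}

If neither the space nor the measure depends on time, the theorem applies to every fixed partition.

\begin{cor}\label{cor_common}
Let $f_1,f_2,\ldots$ be continuous self-maps of a compact metric space $X$, all of which preserve a Borel probability measure $\mu$. Then every partition $\PC$ of $X$ satisfies
\begin{equation*}
  \limsup_{m\rightarrow\infty}\frac{1}{m}H_{\mu}\left(\bigvee_{i=0}^{m-1}f_1^{-i}\PC\right) \leq h_{\tp}(f_{1,\infty}).
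\end{equation*}
\end{cor}

\begin{proof}
As observed in \cite{Ka1}, the constant sequence $\PC_n\equiv\PC$ lies in $\EC_{\Mis}$. Indeed, inner regularity of $\mu$ provides compact sets as in (a) which do not depend on $n$. They satisfy (b), because finitely many disjoint compact sets have positive mutual distances. Now apply Theorem \ref{thm_vi}.
\end{proof}

\begin{remark}
For $f_n\equiv f$, Corollary \ref{cor_common} is Goodwyn's theorem. Given times $0=t_1<t_2<\ldots$, the corollary can also be applied to the maps $g_n:=f_{t_n+1}^{t_{n+1}-t_n}$, for which $g_1^i=f_1^{t_{i+1}}$. These maps need not be equicontinuous, even if $f_n\equiv f$. The conclusion is that the metric sequence entropy along $(t_n)$ is at most the topological one. This is known for a single map (Goodman \cite{Goo}, Eberlein \cite{Ebe}) and for group actions \cite[Thm.~5.1]{Car}. For nonautonomous systems, an inequality of this kind was proved by Shao \cite{Sha} on spaces of finite covering dimension. The argument above makes no assumption on the dimension.
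\end{remark}

\section{Concluding Remarks and Open Questions}\label{sec_concl}

We have derived the variational inequality from the refinement relation \eqref{eq_refine} and the entropy bound \eqref{eq_small}. We end with three comments on the scope of the argument:
\begin{itemize}
\item The proof of Theorem \ref{thm_vi} does not use the compactness of the sets $C_{n,j}$, only their measurability. The continuity of the maps and the compactness of the spaces serve only to make the Bowen balls measurable and the numbers $r_{\spn}(m,\delta)$ finite.
\item Unlike equicontinuity, the bound on $k_n$ in Definition \ref{def_mis} cannot be omitted. Following an example in \cite{Ka1}, take the identity on $[0,1]$ with Lebesgue measure, and let $\PC_n$ consist of $2^n$ intervals of equal length. Conditions (a) and (b) are met by $C_{n,j}=\emptyset$ when $2^{-n}\leq\eps$, and by suitable closed subintervals for the finitely many other $n$. However, $h(f_{1,\infty};\PC_{1,\infty})=\log2$, while $h_{\tp}(f_{1,\infty})=0$.
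\item Our method gives only upper bounds for the metric entropy. It does not address the question, raised in \cite{Ka1,KLa,Ka2}, of characterizing the systems for which $h_{\tp}(f_{1,\infty})$ is the supremum of $h_{\EC_{\Mis}}(f_{1,\infty})$ over all invariant sequences.
\end{itemize}

\end{document}
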